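\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sign}{\mathrm{sign}}
\newcommand{\shape}{\mathrm{shape}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\jj}{\mathbf{j}}

\begin{document}

\title{A Short Proof of the Path Murnaghan--Nakayama Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The path Murnaghan--Nakayama rule of Hamaker and Rhoades expands a path power
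sum in the Schur basis as a signed sum over monotonic ribbon tilings. We deduce
it from the classical Murnaghan--Nakayama rule by two observations about beads
on an abacus. First, a power sum moves one bead, while a path power sum moves
several distinct beads at once. Second, these moves can be carried out one at a
time, rightmost destination first, and doing so builds a monotonic tiling. The
same argument multiplies an arbitrary Schur function by a path power sum.
\end{abstract}

\maketitle

\section{Introduction}
\label{Introduction}

\subsection{Overview}

Characters of the symmetric group $\symm_n$ can be computed by drawing pictures.
A permutation breaks into cycles, and the Murnaghan--Nakayama rule trades each
cycle for a ribbon in a Young diagram. When only some values of a permutation
are prescribed, it breaks into cycles and paths, and the natural quantity to
compute is the sum of a character over all ways to fill in the missing values.
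Hamaker and Rhoades \cite{HR1,HR2} were led to these sums by the study of
permutation statistics on conjugacy classes. They account for the paths with
the following symmetric functions.

\begin{definition}
\label{path-definition}
Let $\mu=(\mu_1,\dots,\mu_r)$ be a sequence of positive integers with sum $n$.
Choose a directed graph $G$ on $[n]=\{1,\dots,n\}$ which is a disjoint union of
directed paths with $\mu_1,\dots,\mu_r$ vertices. A \emph{completion} of $G$ is
a permutation $w\in\symm_n$ with $w(i)=j$ for every edge $i\to j$ of $G$. The
\emph{path power sum} is
\[
\vec p_\mu:=\sum_{w\text{ completes }G}p_{\cyc(w)},
\]
where $\cyc(w)$ is the cycle type of $w$ and $p_{\cyc(w)}$ is a power sum
symmetric function. This depends neither on the choice of $G$ nor on the order
of the $\mu_i$. We set $\vec p_\varnothing=1$.
\end{definition}

The central theorem of \cite{HR1,HR2} is the Schur expansion of $\vec p_\mu$.
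Our purpose is to give a short proof of it starting from
Definition~\ref{path-definition}.

\subsection{The Path Murnaghan--Nakayama Formula}

We draw Young diagrams in English notation. A \emph{ribbon} $\xi$ is a nonempty
skew shape which is connected along edges and contains no $2\times2$ square. Its
\emph{tail} is the bottom cell of its leftmost column. If $\xi$ meets $h$ rows,
then $\sign(\xi):=(-1)^{h-1}$. A \emph{ribbon tableau} starting at a partition
$\rho$ is a chain of partitions
\[
T=(\rho=\lambda^{(0)}\subset\lambda^{(1)}\subset\dots\subset\lambda^{(r)})
\]
in which every $\xi^{(i)}=\lambda^{(i)}/\lambda^{(i-1)}$ is a ribbon. We put
$\shape(T):=\lambda^{(r)}$ and $\sign(T):=\prod_i\sign(\xi^{(i)})$.

Call $T$ a \emph{monotonic ribbon tiling} if the tails of
$\xi^{(1)},\dots,\xi^{(r)}$ lie in columns $c_1<\dots<c_r$. In this case the
set of ribbons determines the chain. No ribbon after $\xi^{(i)}$ meets column
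$c_i$, so the tail of $\xi^{(i)}$ is the bottom cell of that column of
$\shape(T)$. The row indices of the tails therefore decrease weakly, which is
the further condition listed in the introduction to \cite{HR1}.

Let $\MMM(\rho,\mu)$ be the set of monotonic ribbon tilings starting at $\rho$
whose ribbon sizes are $\mu_1,\dots,\mu_r$ in some order. Write
$m(\mu)!:=\prod_k m_k(\mu)!$, where $m_k(\mu)$ is the number of parts of $\mu$
equal to $k$.

\begin{theorem}[Path Murnaghan--Nakayama rule]
\label{path-mn}
For all partitions $\mu$ and $\rho$,
\begin{equation}
\label{path-mn-equation}
\vec p_\mu\cdot s_\rho
=m(\mu)!\sum_{T\in\MMM(\rho,\mu)}\sign(T)\cdot s_{\shape(T)}.
\end{equation}
\end{theorem}

The theorem of Hamaker and Rhoades (\cite[Ch.~5]{HR1}, \cite[Thm.~5.13]{HR2}) is
the case $\rho=\varnothing$. Allowing any $\rho$ requires no extra work.

Our proof encodes the \emph{columns} of a partition as beads on a line, so that
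adding a ribbon of size $k$ means moving a bead $k$ steps to the right. It has
two steps.
\begin{enumerate}
\item Multiplication by $\vec p_\mu$ moves $r$ \emph{distinct} beads through
the distances $\mu_1,\dots,\mu_r$ (Proposition~\ref{distinct-beads}). This is an
induction on $r$: joining a new path to an old one cancels the term in which a
bead moves for a second time.
\item If the beads end in distinct positions, the moves can be made one at a
time in decreasing order of destination. The ribbon tableaux obtained in this
way are exactly the monotonic ones (Lemmas~\ref{schedule}
and~\ref{monotonic-descending}).
\end{enumerate}

\begin{example}
\label{intro-example}
The running example of \cite{HR1} is the monotonic tiling below. Cells of
$\xi^{(i)}$ are marked $i$, and tails are underlined.
\[
\begin{array}{cccccccccc}
1&1&1&1&3&3&3&3&5&\underline{6}\\
1&2&2&3&3&\underline{4}&\underline{5}&5&5&\\
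1&2&\underline{3}&3&&&&&&\\
1&2&&&&&&&&\\
\underline{1}&\underline{2}&&&&&&&&
\end{array}
\]
The empty partition has beads at $-1,-2,-3,\dots$, and the six ribbons are the
moves
\[
-4\to4,\qquad -2\to3,\qquad -8\to0,\qquad -5\to-4,\qquad -9\to-5,\qquad
-10\to-9.
\]
Six different beads move, and their destinations $4,3,0,-4,-5,-9$ decrease.
\end{example}

\subsection{Prior work}

The original proof \cite{HR1,HR2} multiplies $\vec p_\mu$ by the Vandermonde
determinant and writes the result as a sum over arrays of words. A
sign-reversing involution removes the `unstable' arrays, and a recursive
bijection matches the others with tilings.

Celano and Rhoades \cite{CR} recently found a shorter derivation, which is the
closest work to ours. They write $\vec p_\mu$ using the M\"obius function of
the partition lattice and apply a theorem of Doubilet \cite{Doubilet} to
recognize a rescaled forgotten symmetric function. The involution $\omega$ then
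turns its Schur coefficients into inverse Kostka numbers. Finally they quote the
formula of Allen and Mason \cite{AM} for these numbers, whose tunnel hook
coverings are the transposes of monotonic tilings. Thus the combinatorics of
the tilings is supplied by \cite{AM}, where it is extracted from a
Jacobi--Trudi determinant, or alternatively by the earlier work of
E\u{g}ecio\u{g}lu and Remmel \cite{ER}.

The proof below needs neither quoted theorem. It also makes no use of set
partitions, $\omega$, determinants, or the monomial and forgotten bases. Its one
outside input is the classical rule for $p_k\cdot s_\lambda$. In
Section~\ref{Conclusion} we recover both identities used by Celano and Rhoades
as consequences.

Several ingredients are borrowed. The dictionary between ribbons and bead moves
is classical \cite[\S2.7]{JK}. Labelling beads to keep track of signs is the
method of Loehr \cite{Loehr}, who applied it to the classical rule and to
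inverse Kostka numbers. The recursion in Lemma~\ref{path-recursion} is recorded
in \cite[\S4.3]{HR1}, although it plays no part in the proof there.
Proposition~\ref{distinct-beads} is a conjugate form of Muir's rule for
multiplying a Schur function by a monomial symmetric function. Lemmas
\ref{schedule} and~\ref{monotonic-descending} are a bead counterpart of the
correspondence between tunnel hook coverings and terms of a determinant
\cite{AM,ACM}, and skew shapes are already treated in \cite{AM}. We prove each
of the statements we use.

\subsection*{Outline}
{\bf Section~\ref{Background}} restates the classical rule in terms of beads.
{\bf Section~\ref{Path}} carries out the two steps above, proves
Theorem~\ref{path-mn}, and records the resulting character formula.
{\bf Section~\ref{Conclusion}} returns to the connections with earlier work.

\section{Background}
\label{Background}

\subsection{Symmetric functions}

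We write $p_\nu=p_{\nu_1}p_{\nu_2}\cdots$ for power sums, $s_\lambda$ for Schur
functions, and $\lambda'_c$ for the length of column $c$ of $\lambda$. The
following result is \cite[Thm.~7.17.1]{Stanley}.

\begin{theorem}[Classical Murnaghan--Nakayama rule]
\label{classical-mn}
For a partition $\lambda$ and an integer $k\geq1$, we have
$p_k\cdot s_\lambda=\sum_\nu\sign(\nu/\lambda)\cdot s_\nu$, summed over the
partitions $\nu$ for which $\nu/\lambda$ is a ribbon of size $k$.
\end{theorem}

\subsection{Ribbons and beads}

Fix a positive integer $N$. The \emph{abacus} of a partition $\lambda$ with at
most $N$ columns has $N$ beads on the integer line, at the positions
\[
\beta_c(\lambda):=\lambda'_c-c\qquad(1\leq c\leq N).
\]
These satisfy $\beta_1(\lambda)>\dots>\beta_N(\lambda)\geq-N$, and every set of
$N$ integers $\geq-N$ comes from a unique $\lambda$. A bead has \emph{rank} $c$
if it is the $c$th from the right. For $k\geq1$, a \emph{jump} of length $k$
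moves one bead $k$ steps to the right onto an empty position.

\begin{lemma}
\label{dictionary}
Let $\lambda$ and $\nu$ have at most $N$ columns. Then $\nu/\lambda$ is a ribbon
of size $k$ occupying columns $c,c+1,\dots,d$ if and only if the abacus of $\nu$
arises from that of $\lambda$ by a jump of length $k$ which takes a bead from
rank $d$ to rank $c$.
\end{lemma}

\begin{proof}
A skew shape with nonempty columns $c,\dots,d$ is a ribbon exactly when any two
adjacent ones share a single row. So $\nu/\lambda$ is a ribbon occupying these
columns if and only if
\[
\nu'_c>\lambda'_c,\qquad
\nu'_{j+1}=\lambda'_j+1\ \ (c\leq j<d),\qquad
\nu'_j=\lambda'_j\ \ (j<c\text{ or }j>d).
\]
In terms of beads, these conditions read $\beta_c(\nu)>\beta_c(\lambda)$,
$\beta_{j+1}(\nu)=\beta_j(\lambda)$, and $\beta_j(\nu)=\beta_j(\lambda)$ on the
same ranges. They say that the bead of rank $d$ has jumped to rank $c$ and the
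others have stayed put. The length of the jump is the increase in the sum of
the positions, which is $|\nu|-|\lambda|$.
\end{proof}

\subsection{Labelled beads and classical Murnaghan--Nakayama}

A \emph{configuration} is a vector $b=(b_1,\dots,b_N)$ of integers $\geq-N$; we
think of $b_j$ as the position of a bead labelled $j$. Put
$|b|:=\sum_j(b_j+j)$, and let $\ee_1,\dots,\ee_N$ be the standard basis of
$\ZZ^N$. Call $b$ \emph{proper} if its entries are distinct. In that case they
form the abacus of a partition $\lambda$ of size $|b|$, and we define
\[
\varepsilon(b):=(-1)^{|b|+\inv(b)},\qquad S(b):=\varepsilon(b)\cdot s_\lambda,
\]
where $\inv(b)$ counts the pairs $i<j$ with $b_i<b_j$. If $b$ is not proper, set
$S(b):=0$. Interchanging two entries of $b$ negates $S(b)$.

Suppose that a jump of length $k$ from rank $d$ to rank $c$ takes a proper
configuration $b$ to $b^+$ and adds the ribbon $\xi$. The bead passes $d-c$
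others, so $\varepsilon(b^+)=(-1)^{k+d-c}\varepsilon(b)$. Of the $k-1$ steps
between consecutive cells of $\xi$, exactly $d-c$ are horizontal, so
$\sign(\xi)=(-1)^{k-1-(d-c)}$. Hence
\begin{equation}
\label{jump-sign}
\varepsilon(b^+)=-\sign(\xi)\cdot\varepsilon(b).
\end{equation}

\begin{lemma}
\label{one-bead}
If $b$ is a configuration, $k\geq1$, and $|b|+k\leq N$, then
\[
p_k\cdot S(b)=-\sum_{j=1}^N S(b+k\ee_j).
\]
\end{lemma}

\begin{proof}
For proper $b$, the nonzero terms on the right are the jumps of length $k$.
Every partition of $|b|+k$ has at most $N$ columns, so Lemma~\ref{dictionary}
and \eqref{jump-sign} turn the identity into Theorem~\ref{classical-mn}. If
instead $b_i=b_l$ with $i\neq l$, the left side is zero. On the right, the terms
with $j\neq i,l$ vanish, and the other two cancel because their arguments differ
by interchanging two entries.
\end{proof}

\section{The Path Murnaghan--Nakayama Rule}
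\label{Path}

\subsection{Path power sums and distinct beads}

Our only use of Definition~\ref{path-definition} is the following recursion.

\begin{lemma}
\label{path-recursion}
For positive integers $\mu_1,\dots,\mu_r,k$ we have
\[
\vec p_{(\mu_1,\dots,\mu_r,k)}
=p_k\cdot\vec p_{(\mu_1,\dots,\mu_r)}
+\sum_{i=1}^r\vec p_{(\mu_1,\dots,\mu_i+k,\dots,\mu_r)}.
\]
\end{lemma}

\begin{proof}
A completion sends the final vertex of the last path to the initial vertex of
one of the $r+1$ paths. Group the completions by this choice. The new edge
either closes the last path into a $k$-cycle, which contributes a factor $p_k$,
or joins it to the $i$th path for some $i\leq r$.
\end{proof}

\begin{proposition}
\label{distinct-beads}
Let $\mu=(\mu_1,\dots,\mu_r)$ be a sequence of positive integers with sum
$|\mu|$, and let $b$ be a configuration with $|b|+|\mu|\leq N$. Then
\begin{equation}
\label{distinct-beads-equation}
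\vec p_\mu\cdot S(b)
=(-1)^r\sum_{\jj}S(b+\mu_1\ee_{j_1}+\dots+\mu_r\ee_{j_r}),
\end{equation}
where $\jj=(j_1,\dots,j_r)$ runs over sequences of distinct elements of $[N]$.
\end{proposition}

\begin{proof}
We induct on the number of parts; for $r=0$ there is nothing to prove. Assume
the result for all sequences with $r$ parts, and consider
$(\mu_1,\dots,\mu_r,k)$ with $|b|+|\mu|+k\leq N$. Abbreviate
$b^{\jj}:=b+\mu_1\ee_{j_1}+\dots+\mu_r\ee_{j_r}$. Lemma~\ref{path-recursion} and
the inductive hypothesis give
\[
\vec p_{(\mu_1,\dots,\mu_r,k)}\cdot S(b)
=(-1)^r\sum_{\jj}\Big[\,p_k\cdot S(b^{\jj})
+\sum_{i=1}^rS(b^{\jj}+k\ee_{j_i})\Big].
\]
By Lemma~\ref{one-bead}, the bracket equals
$-\sum_{j\notin\{j_1,\dots,j_r\}}S(b^{\jj}+k\ee_j)$, as required.
\end{proof}

\subsection{Monotonic ribbon tilings}

In \eqref{distinct-beads-equation} the beads move simultaneously. To see
ribbons, we must move them one at a time. Call a sequence of jumps
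\emph{descending} if its landing positions strictly decrease.

\begin{lemma}
\label{schedule}
Let $b$ and $b+\alpha$ be proper configurations with $\alpha\in\ZZ_{\geq0}^N$.
Exactly one descending sequence of jumps leads from $b$ to $b+\alpha$. Its jump
lengths are the nonzero entries of $\alpha$ in some order.
\end{lemma}

\begin{proof}
A bead that jumps twice lands further right the second time, so this cannot
happen in a descending sequence. The only candidate is therefore to send each
bead $j$ with $\alpha_j>0$ directly to $b_j+\alpha_j$, in decreasing order of
these destinations. Each of these moves lands on an empty position. Indeed,
when bead $j$ moves, any other bead $l$ is either at its final position
$b_l+\alpha_l\neq b_j+\alpha_j$, or is still waiting at
$b_l<b_l+\alpha_l<b_j+\alpha_j$.
\end{proof}

By Lemma~\ref{dictionary}, sequences of jumps from the abacus of $\rho$ are the
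same thing as ribbon tableaux which start at $\rho$ and have at most $N$
columns.

\begin{lemma}
\label{monotonic-descending}
A sequence of jumps is descending if and only if its ribbon tableau is
monotonic.
\end{lemma}

\begin{proof}
By Lemma~\ref{dictionary}, the column of a tail is the rank of the jumping bead
just after it lands. Suppose a jump lands at position $x$ with rank $c$. The
next jump cannot land at $x$, which is occupied. If it lands to the left of
$x$, it also starts to the left of $x$. The $c$ rightmost beads then stay put,
so it lands with rank $>c$. If it lands to the right of $x$, at most $c-1$ beads
lie beyond it, so it lands with rank $\leq c$.
\end{proof}

\subsection{Proof of the Path Murnaghan--Nakayama Rule}

\begin{proof}[Proof of Theorem~\ref{path-mn}]
Let $\mu$ have $r$ parts, take $N\geq|\rho|+|\mu|$, and apply
Proposition~\ref{distinct-beads} to $b=(\beta_1(\rho),\dots,\beta_N(\rho))$. The
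vector $\alpha=\mu_1\ee_{j_1}+\dots+\mu_r\ee_{j_r}$ runs over the distinct
rearrangements of $(\mu_1,\dots,\mu_r,0^{N-r})$, and each occurs $m(\mu)!$
times. Thus
\[
\varepsilon(b)\cdot\vec p_\mu\cdot s_\rho
=m(\mu)!\sum_\alpha(-1)^rS(b+\alpha),
\]
where we keep only the rearrangements $\alpha$ for which $b+\alpha$ is proper.
By Lemma~\ref{schedule}, these $\alpha$ are in bijection with the descending
sequences of jumps from $b$ whose lengths rearrange $\mu$. By
Lemma~\ref{monotonic-descending}, those sequences are the tilings
$T\in\MMM(\rho,\mu)$. If $\alpha$ corresponds to $T$, applying
\eqref{jump-sign} to each of the $r$ jumps gives
\[
(-1)^rS(b+\alpha)=\varepsilon(b)\cdot\sign(T)\cdot s_{\shape(T)}.
\]
Cancelling $\varepsilon(b)$ yields \eqref{path-mn-equation}.
\end{proof}

\begin{example}
Take $\mu=(2,1)$, $\rho=\varnothing$, and $N=3$, so that $b=(-1,-2,-3)$. Three
of the six rearrangements of $(2,1,0)$ give proper configurations.
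\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c|c}
\alpha&b+\alpha&\text{descending jumps}&T&S(b+\alpha)\\ \hline
(2,1,0)&(1,-1,-3)&-1\to1,\ \ -2\to-1&
\begin{smallmatrix}1&2\\1&\end{smallmatrix}&-s_{21}\\
(1,0,2)&(0,-2,-1)&-1\to0,\ \ -3\to-1&
\begin{smallmatrix}1&2&2\end{smallmatrix}&s_3\\
(0,2,1)&(-1,0,-2)&-2\to0,\ \ -3\to-2&
\begin{smallmatrix}1&1&2\end{smallmatrix}&s_3
\end{array}
\]
Hence $\vec p_{21}=2s_3-s_{21}$. This agrees with
$\vec p_{21}=p_{21}+p_3=(s_3-s_{111})+(s_3-s_{21}+s_{111})$.
\end{example}

\subsection{Irreducible characters on partial permutations}

The character formula of \cite{HR1,HR2} follows as it does in those papers. A
partial permutation of $[n]$ is a directed graph on $[n]$ whose components are
directed paths and directed cycles. Its completions are defined as in
Definition~\ref{path-definition}.

\begin{corollary}
Let $G$ be a partial permutation of $[n]$ whose paths have $\mu_1,\dots,\mu_r$
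vertices and whose cycles have $\nu_1,\dots,\nu_t$ vertices. For
$\lambda\vdash n$, the irreducible character $\chi^\lambda$ satisfies
\[
\sum_{w\text{ completes }G}\chi^\lambda(w)=m(\mu)!\sum_T\sign(T).
\]
Here $T$ runs over the ribbon tableaux from $\varnothing$ to $\lambda$ which
consist of a tiling in $\MMM(\varnothing,\mu)$ followed by ribbons of sizes
$\nu_1,\dots,\nu_t$, in that order.
\end{corollary}

\begin{proof}
Every completion contains the cycles of $G$, so
$\sum_wp_{\cyc(w)}=\vec p_\mu\cdot p_\nu$. Expand the left side by Frobenius's
formula $p_{\cyc(w)}=\sum_\lambda\chi^\lambda(w)s_\lambda$
\cite[Ch.~I, \S7]{Macdonald}, expand the right side by Theorems~\ref{path-mn}
and~\ref{classical-mn}, and compare coefficients of $s_\lambda$.
\end{proof}

\section{Concluding Remarks}
\label{Conclusion}

\subsection{Forgotten symmetric functions}

Let $\mu\vdash n$ have $r$ parts and work in $N\geq n$ variables. Write
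$a_\gamma=\det(x_i^{\gamma_j})$ and $\delta=(N-1,\dots,1,0)$, and let $b$ be the
configuration $(-1,\dots,-N)$. The standard identities
$\omega s_\lambda=s_{\lambda'}$ and $s_\lambda=a_{\lambda+\delta}/a_\delta$
\cite[Ch.~I, \S3]{Macdonald} show that
$\omega S(b+\alpha)=(-1)^na_{\alpha+\delta}/a_\delta$ for every rearrangement
$\alpha$ of $(\mu,0^{N-r})$. Antisymmetrizing $m_\mu x^\delta$, where $m_\mu$ is
the monomial symmetric function, gives Muir's identity
$m_\mu a_\delta=\sum_\alpha a_{\alpha+\delta}$. So
Proposition~\ref{distinct-beads} implies
\[
\vec p_\mu=(-1)^{n-r}\,m(\mu)!\cdot\omega m_\mu.
\]
This is the identification with a forgotten symmetric function that Celano and
Rhoades \cite{CR} obtain from Doubilet's theorem. Substituting it in
Theorem~\ref{path-mn} gives
\[
m_\mu=(-1)^{n-r}\sum_{T\in\MMM(\varnothing,\mu)}\sign(T)\cdot s_{\shape(T)'},
\]
which becomes the Allen--Mason formula for inverse Kostka numbers when the
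tilings are transposed.

\subsection{Other orders}

Monotonicity entered only through our choice of order for the jumps. For
$\rho=\varnothing$ one may instead move the beads in increasing order of label.
This also avoids collisions, since every waiting bead lies to the left of the
one that moves. When bead $j$ jumps it has rank $j$ and column $j$ is empty, so
its ribbon meets the first row. The resulting tiling is the transpose of a
special rim hook tabloid in the sense of \cite{ER}. Thus the same set of moves,
made in two different orders, yields a monotonic tiling and a transposed special
rim hook tabloid; compare \cite{Loehr,ACM}.

No choice of order removes the cancellation in \eqref{path-mn-equation}, because
two vectors $\alpha$ may lead to the same abacus with labellings of opposite
parity. The problem of finding a cancellation-free rule, posed in \cite{HR1}, is
not addressed by our argument.

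\begin{thebibliography}{ACM}

\bibitem[ACM]{ACM}
E.~E. Allen, K.~Celano, and S.~K. Mason, \emph{A new proof of an
E\u{g}ecio\u{g}lu--Remmel inverse Kostka matrix problem via a Garsia--Milne
involution involving Sym and NSym}, arXiv:2511.18156 (2025).

\bibitem[AM]{AM}
E.~E. Allen and S.~K. Mason, \emph{A combinatorial interpretation of the
noncommutative inverse Kostka matrix}, arXiv:2207.05903 (2022).

\bibitem[CR]{CR}
K.~Celano and B.~Rhoades, \emph{Forgotten characters}, arXiv:2608.20002 (2026).

\bibitem[Dou]{Doubilet}
P.~Doubilet, \emph{On the foundations of combinatorial theory. VII: Symmetric
functions through the theory of distribution and occupancy}, Stud. Appl. Math.
\textbf{51} (1972), 377--396.

\bibitem[ER]{ER}
\"O.~E\u{g}ecio\u{g}lu and J.~B. Remmel, \emph{A combinatorial interpretation of
the inverse Kostka matrix}, Linear and Multilinear Algebra \textbf{26} (1990),
59--84.

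\bibitem[HR1]{HR1}
Z.~Hamaker and B.~Rhoades, \emph{Characters of local and regular permutation
statistics}, arXiv:2206.06567 (2022).

\bibitem[HR2]{HR2}
Z.~Hamaker and B.~Rhoades, \emph{Partial permutations and character
evaluations}, arXiv:2503.17552 (2025).

\bibitem[JK]{JK}
G.~James and A.~Kerber, \emph{The Representation Theory of the Symmetric Group},
Addison-Wesley, 1981.

\bibitem[Loe]{Loehr}
N.~A. Loehr, \emph{Abacus proofs of Schur function identities}, SIAM J. Discrete
Math. \textbf{24} (2010), 1356--1370.

\bibitem[Mac]{Macdonald}
I.~G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed.,
Oxford University Press, 1995.

\bibitem[Sta]{Stanley}
R.~P. Stanley, \emph{Enumerative Combinatorics}, vol.~2, Cambridge University
Press, 1999.

\end{thebibliography}

\end{document}
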